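\documentclass{amsproc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\SB}{\mathscr{B}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\def\sumd{\sideset{}{^{\delta}}\sum}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Mean Value of Maass Special $L$-values]{A Short Proof of the Secondary Term for the Mean Value of Maass Special $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi's two-term asymptotic formula for the harmonic mean value of the special $L$-values of Hecke--Maass cusp forms, in the form
$$\sum_{t_f\leqslant T}\omega_f L(1/2+it_f,f)=\frac{T^2}{\pi^2}+\frac{4\zeta(1/2)T^{3/2}}{3\pi^{3/2}}+O\big(T\log^{5/2}T\big),$$
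and also for even and odd forms separately. The factor $\zeta(1/2)$ corrects a slip in the original statement, and the error term sharpens $O(T^{1+\varepsilon})$. The Kuznetsov formula is applied on each side of the critical strip, and the maximum modulus principle carries the result to the centre. Kloosterman sums are estimated trivially, and no summation formula is applied to them.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Fix an orthonormal basis $\SB=\SB_0\cup\SB_1$ of Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbf Z)$, where $f(-\bar z)=(-1)^\delta f(z)$ for $f\in\SB_\delta$. A form $f\in\SB$ has Laplace eigenvalue $1/4+t_f^2$ with $t_f>0$, Hecke eigenvalues $\lambda_f(n)$, and Fourier expansion
\[
f(x+iy)=\sqrt y\sum_{n\neq0}\rho_f(n)K_{it_f}(2\pi|n|y)e^{2\pi inx}.
\]
Its harmonic weight, special point, and $L$-function are
\[
\omega_f=\frac{|\rho_f(1)|^2}{\cosh\pi t_f},\qquad s_f=\frac12+it_f,\qquad L(s,f)=\sum_{n=1}^\infty\frac{\lambda_f(n)}{n^s},
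\]
the last being continued to an entire function. A sum marked with $\delta$ runs over $\SB_\delta$.

Qi \cite{Qi-1} evaluated the mean value of $L(s_f,f)$ over $t_f\leqslant T$ with error $O(T^{3/2+\varepsilon})$. In \cite[Theorem 1.1]{Qi-2} he reduced the error to $O(T^{1+\varepsilon})$, and found that the even forms produce a secondary term of order $T^{3/2}$. Our purpose is to give a simple proof of this result, with the constant corrected (see \S\ref{sec: remarks}) and a slightly smaller error.

\begin{theorem}\label{thm: asymp}
For $T\geqslant2$ and $\delta=0,1$, we have
\begin{equation}\label{eq: main}
\sumd_{t_f\leqslant T}\omega_fL(s_f,f)=\frac{T^2}{2\pi^2}+(1-\delta)\frac{4\zeta(1/2)T^{3/2}}{3\pi^{3/2}}+O\big(T\log^{5/2}T\big),
\end{equation}
and therefore
\begin{equation}\label{eq: main, all}
\sum_{t_f\leqslant T}\omega_fL(s_f,f)=\frac{T^2}{\pi^2}+\frac{4\zeta(1/2)T^{3/2}}{3\pi^{3/2}}+O\big(T\log^{5/2}T\big).
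\end{equation}
\end{theorem}

\subsection{Previous Work: the Proof by Explicit Formulae}

The only earlier proof that we know of is the one in \cite{Qi-2}. It passes through an exact formula for the smoothed mean value, obtained by continuing the Kloosterman side of the Kuznetsov formula analytically to the centre. This involves regularized Bessel functions, Poisson summation, the Lerch zeta function, confluent hypergeometric functions with their Kummer transformation, additive reciprocity, and Dirichlet $L$-functions. The smooth weight is then removed by means of the second moment from \cite{Qi-1}.

None of these tools or results is used here. We need the Kuznetsov formula, the functional equation, and textbook estimates. On the other hand, we do not recover the exact formula of \cite{Qi-2}.

\subsection{Remarks}\label{sec: remarks}

In \cite{Qi-2} the formulae \eqref{eq: main} and \eqref{eq: main, all} are printed without the factor $\zeta(1/2)=-1.460\ldots$. Theorem \ref{thm: asymp} shows that they cannot hold in that form for $\SB_0$ or $\SB$. The discrepancy comes from a single line. The coefficient of the secondary term in \cite{Qi-2} contains the quantity
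\[
L_0(c)=\frac1{\sqrt c\,\varphi(c)}\sum_{\substack{\chi\ (\mathrm{mod}\ c)\\ \chi(-1)=1}}\tau(\chi)L(1/2,\chi)
\]
at $c=1$. In \cite[\S2.3]{Qi-2} this is evaluated as $1$, whereas it equals $\zeta(1/2)$. With that value restored, the two methods give the same constant. Remark \ref{rem: check} provides an independent check.

\subsection{The Orthogonality Formulae}

Throughout, $T$ is large and
\[
\varPi=\log T,\qquad T\leqslant K\leqslant2T,\qquad \phi(t)=\phi_K(t)=\frac1{\sqrt\pi\,\varPi}\exp\bigg(-\frac{(t-K)^2}{\varPi^2}\bigg).
\]
All estimates are uniform in $K$, and $\varepsilon>0$ is arbitrarily small.

\begin{defn}
For $t>0$, let $E_t$ denote the Eisenstein series with spectral parameter $t$. We regard it as an even form with Hecke eigenvalues, $L$-function, and weight
\[
\tau_{it}(n)=\sum_{ab=n}(a/b)^{it},\qquad\zeta(s+it)\zeta(s-it),\qquad\omega(t)=|\zeta(1+2it)|^{-2}.
\]
For a quantity $A$ attached to each form, put
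\begin{equation}\label{eq: average}
\langle A\rangle_\delta=\sumd_{T/2\leqslant t_f\leqslant3T}\omega_f\phi(t_f)A(f)+\frac{2(1-\delta)}\pi\int_{T/2}^{3T}\omega(t)\phi(t)A(E_t)\,\nd t.
\end{equation}
Inside the brackets, $t$, $\lambda(n)$, and $L(s)$ stand for the spectral parameter, the Hecke eigenvalues, and the $L$-function of the form being averaged.
\end{defn}

\begin{defn}
For $\delta=0,1$, put
\begin{equation}\label{eq: gamma}
\gamma_\delta(s)=\pi^{s-1/2}\frac{\Gamma((1-s+\delta)/2)}{\Gamma((s+\delta)/2)}=2(2\pi)^{s-1}\Gamma(1-s)\sin\frac{\pi(s+\delta)}2.
\end{equation}
\end{defn}

Then $\zeta(s)=\gamma_0(s)\zeta(1-s)$, and each form in \eqref{eq: average} has the functional equation
\begin{equation}\label{eq: FE}
L(s+it)=(-1)^\delta\gamma_\delta(s)\gamma_\delta(s+2it)L(1-s-it).
\end{equation}
Theorem \ref{thm: asymp} will follow from the averages of the Dirichlet coefficients on the two sides of \eqref{eq: FE}.

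\begin{theorem}\label{thm: orth}
Let $1\leqslant m,n\leqslant T$. Then
\begin{align}
\label{eq: orth, 1}
\big\langle\lambda(n)n^{-it}\big\rangle_\delta&=\mathbf 1_{n=1}\frac K{\pi^2}+O\bigg(\frac{n^{20}}{T^{19}}\bigg),\\
\label{eq: orth, 2}
\sum_{\delta=0,1}\big\langle\lambda(m)\lambda(n)(m/n)^{it}\big\rangle_\delta&=\mathbf 1_{m=n}\frac{2K}{\pi^2}+O\bigg(\frac{(m+n)^{20}}{T^{19}}\bigg).
\end{align}
Moreover, if $\RE(s)=-2$ and $|\IM(s)|\leqslant\varPi$, then
\begin{equation}\label{eq: bias}
\big\langle\lambda(n)n^{it}\gamma_\delta(s+2it)\big\rangle_\delta=2(1-\delta)\frac K{\pi^2}\Big(\frac\pi K\Big)^s+O\big(nT^{2+\varepsilon}\big).
\end{equation}
\end{theorem}

The new point is \eqref{eq: bias}. The oscillation of $n^{it}\gamma_\delta(s+2it)$ cancels that of the Bessel function $J_{-2it}(4\pi\sqrt n)$, so the modulus $c=1$ in the Kuznetsov formula gives a main term. This term does not depend on $n$, and summing it over $n$ produces the zeta function in \eqref{eq: main}.

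The other ingredients have precedents. Formulae \eqref{eq: orth, 1} and \eqref{eq: orth, 2} are variants of estimates in \cite[\S4]{Qi-1}, and averages of this kind were studied earlier by Luo \cite{Luo}. From \cite{Qi-2} we borrow the idea of isolating the first term of the Bessel series, and the observation that a Gaussian integral with phase $2t\log c$ singles out $c=1$. The interaction of a root number with the Bessel kernel is familiar for holomorphic forms from \cite{ILS}. Our use of the maximum modulus principle is a short cut for an unbalanced approximate functional equation. The smooth weight is removed as in \cite[\S3]{IJ} and \cite{Qi-1,Qi-2}.

\section{Proof of Theorem \ref{thm: asymp}: the Asymptotic Formulae}

In this section we assume Theorem \ref{thm: orth}, whose proof is given in \S\ref{sec: proof}.

\subsection{Preparation: Standard Bounds}

The $\lambda(n)$ are real and satisfy the trivial bound
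\begin{equation}\label{eq: trivial}
|\lambda(n)|\leqslant\sum_{ab=n}(a/b)^{1/2}\ll n^{1/2+\varepsilon}.
\end{equation}
The function $\gamma_\delta(s)$ is holomorphic for $\RE(s)<1$, and Stirling's formula gives
\begin{equation}\label{eq: Stirling}
\gamma_\delta(s)\ll(1+|s|)^{1/2-\RE(s)},\qquad-5\leqslant\RE(s)\leqslant1/2.
\end{equation}
By convexity, on any fixed vertical strip $L(s,f)$ is bounded by a fixed power of $2+t_f+|s|$, and $(s-1)\zeta(s)$ by a fixed power of $2+|s|$; see \cite[Chapter 5]{IK}. From \cite[\S\S3.11, 7.3]{Titchmarsh} we take
\begin{equation}\label{eq: zeta}
\omega(t)\ll\log^2(2+|t|),\qquad\int_0^T|\zeta(1/2+it)|^2\,\nd t\ll T\log T.
\end{equation}
Finally, the weights in \eqref{eq: average} are non-negative, and $\langle1\rangle_\delta\ll T$ by \eqref{eq: orth, 1}.

\subsection{The Smoothed Mean Value}

\begin{theorem}\label{thm: smooth}
We have
\[
\big\langle L(1/2+it)\big\rangle_\delta=\frac K{\pi^2}+(1-\delta)\frac{2\zeta(1/2)\sqrt K}{\pi^{3/2}}+O(1).
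\]
\end{theorem}

\begin{proof}
On the rectangle $-2\leqslant\RE(s)\leqslant22$, $|\IM(s)|\leqslant\varPi$, consider
\begin{equation}\label{eq: F}
F(s)=\big\langle L(s+it)\big\rangle_\delta-\frac K{\pi^2}\Big\{1+2(1-\delta)\zeta(s)\Big(\frac\pi K\Big)^s\Big\}.
\end{equation}
We must show that $F(1/2)\ll1$. For $E_t$ we have $L(s+it)=\zeta(s)\zeta(s+2it)$ with $t\geqslant T/2$. Thus $F$ is holomorphic on the rectangle, apart from at most a simple pole at $s=1$.

Let $\RE(s)=22$. Expand $L(s+it)$ as a Dirichlet series, and use \eqref{eq: orth, 1} for $n\leqslant T$ and \eqref{eq: trivial} for $n>T$. The term with $\zeta(s)$ in \eqref{eq: F} is $O(T^{-21})$, so
\begin{equation}\label{eq: right}
F(s)\ll T^{-19}\sum_{n\leqslant T}n^{-2}+T\sum_{n>T}n^{-21}+T^{-21}\ll T^{-19}.
\end{equation}

Let $\RE(s)=-2$. By \eqref{eq: FE},
\[
\big\langle L(s+it)\big\rangle_\delta=(-1)^\delta\gamma_\delta(s)\sum_{n=1}^\infty n^{s-1}\big\langle\lambda(n)n^{it}\gamma_\delta(s+2it)\big\rangle_\delta,
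\]
where $\gamma_\delta(s)\ll\varPi^{5/2}$. For $n\leqslant T$ we use \eqref{eq: bias}. For $n>T$ the same formula holds trivially with error $O(T^{7/2}n^{1/2+\varepsilon})$, by \eqref{eq: trivial} and \eqref{eq: Stirling}. Since $\gamma_0(s)\zeta(1-s)=\zeta(s)$, the main terms add up to the term with $\zeta(s)$ in \eqref{eq: F}. Hence
\begin{equation}\label{eq: left}
F(s)\ll T+\varPi^{5/2}\bigg(T^{2+\varepsilon}\sum_{n\leqslant T}n^{-2}+T^{7/2}\sum_{n>T}n^{-5/2+\varepsilon}\bigg)\ll T^{2+2\varepsilon}.
\end{equation}

Now consider the holomorphic function $(s-1)\exp(s^2)T^{7s/8}F(s)$. On both vertical sides it is $O(T^{1/4+2\varepsilon})$, by \eqref{eq: right} and \eqref{eq: left}. On the horizontal sides it is $O(1)$, because $\exp(s^2)\ll T^{-\log T}$ there and the other factors are at most a fixed power of $T$. The maximum modulus principle gives $F(1/2)\ll T^{1/4-7/16+2\varepsilon}\ll1$.
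\end{proof}

\begin{remark}\label{rem: check}
The proof also gives $F(0)\ll T^{1/4+2\varepsilon}$. Every even cusp form has the trivial zero $L(it_f,f)=0$, and the Eisenstein part of $\langle L(it)\rangle_0$ is $O(T^{1/2+\varepsilon})$. So the braces in \eqref{eq: F} must vanish for $s=\delta=0$, and indeed $1+2\zeta(0)=0$.
\end{remark}

\subsection{Removal of the Smooth Weight}

We need an upper bound for the mean of $|L(s_f,f)|$. It follows from \eqref{eq: orth, 2} by the usual approximate functional equation argument (compare \cite[Theorem 5.3]{IK}).

\begin{lem}\label{lem: absolute}
We have
\[
\sum_{T/2\leqslant t_f\leqslant3T}\omega_f\phi(t_f)|L(s_f,f)|\ll T\varPi^{3/2}.
\]
\end{lem}

\begin{proof}
By Cauchy's theorem and \eqref{eq: FE}, for $f\in\SB_\delta$ in this range,
\[
L(s_f,f)=\frac1{2\pi i}\int_{\RE(w)=5}\big\{L(s_f+w,f)+X(w)L(\bar s_f+w,f)\big\}T^{w/2}\exp(w^2)\frac{\nd w}w,
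\]
where
\[
X(w)=(-1)^\delta T^{-w}\gamma_\delta(1/2-w)\gamma_\delta(1/2-w+2it_f).
\]
For $0\leqslant\RE(w)\leqslant5$, the function $X(w)$ is holomorphic and $O((1+|w|)^{10})$ by \eqref{eq: Stirling}. In both Dirichlet series the terms with $n>T^{3/4}$ contribute $O(T^{5/2-3+\varepsilon})$, by \eqref{eq: trivial}. For the remaining terms we move to $\RE(w)=1/\varPi$, and obtain
\[
L(s_f,f)\ll1+\varPi\int_{-\infty}^\infty|D(v)|e^{-v^2/2}\,\nd v,\qquad D(v)=\sum_{n\leqslant T^{3/4}}\frac{\lambda(n)}{n^{1/2+1/\varPi+iv+it}},
\]
with $\lambda=\lambda_f$ and $t=t_f$; the second series gives the complex conjugate of $D(-v)$. Opening the square and applying \eqref{eq: orth, 2}, we have uniformly in $v$
\[
\sum_{\delta=0,1}\big\langle|D(v)|^2\big\rangle_\delta\ll T\sum_{n\leqslant T^{3/4}}\frac1n+T^{-4}\sum_{m,n\leqslant T^{3/4}}\frac1{\sqrt{mn}}\ll T\varPi.
\]
The lemma follows from the Cauchy--Schwarz inequality and $\langle1\rangle_\delta\ll T$.
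\end{proof}

We now integrate Theorem \ref{thm: smooth} over $T\leqslant K\leqslant2T$. This replaces $\phi$ in \eqref{eq: average} by
\[
W(t)=\int_T^{2T}\phi_K(t)\,\nd K.
\]
As $0\leqslant W\leqslant1$, the Eisenstein part is $O(T\varPi^{5/2})$ by \eqref{eq: zeta} and the Cauchy--Schwarz inequality. The bound $\int_x^\infty e^{-u^2}\nd u\ll e^{-x^2}$ for $x\geqslant0$ shows that
\[
W(t)=\mathbf 1_{T<t\leqslant2T}+O\big(\varPi\phi_T(t)+\varPi\phi_{2T}(t)\big).
\]
By Lemma \ref{lem: absolute} with $K=T$ and $K=2T$, this error contributes $O(T\varPi^{5/2})$ to the cuspidal part. Therefore
\[
\sumd_{T<t_f\leqslant2T}\omega_fL(s_f,f)=\int_T^{2T}\bigg(\frac K{\pi^2}+(1-\delta)\frac{2\zeta(1/2)\sqrt K}{\pi^{3/2}}\bigg)\nd K+O\big(T\log^{5/2}T\big).
\]
Replacing $T$ by $T/2,T/4,\dots$ until a bounded range is reached, and adding the results, we obtain Theorem \ref{thm: asymp}.

\section{Preliminaries}

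\subsection{Bessel Functions}

Write $J^+_\nu=J_\nu$ and $J^-_\nu=I_\nu$. For $x>0$ and $0\leqslant\RE(\nu)\leqslant20$, the defining series is
\[
J_\nu^\pm(x)=P_\nu(x)\sum_{k=0}^\infty\frac{(\mp x^2/4)^k}{k!\,(\nu+1)\cdots(\nu+k)},\qquad P_\nu(x)=\frac{(x/2)^\nu}{\Gamma(1+\nu)}.
\]
Since $|\nu+k|\geqslant|\nu+1|$ for $k\geqslant1$, it gives
\begin{equation}\label{eq: series}
\bigg|\frac{J^\pm_\nu(x)}{P_\nu(x)}-1\bigg|\leqslant\exp\bigg(\frac{x^2}{4|1+\nu|}\bigg)-1.
\end{equation}
Poisson's integral \cite[3.3 (1)]{Watson} gives, for all $x>0$,
\begin{equation}\label{eq: Poisson}
|J_\nu^+(x)|\leqslant\bigg|\frac{\sqrt\pi\,(x/2)^\nu}{\Gamma(1/2+\nu)}\bigg|\ll|1+\nu|^{1/2}|P_\nu(x)|.
\end{equation}
If $\nu=\pm2it$, $\RE(\nu)=a$, and $\RE(t)=u$, then by Stirling's formula
\begin{equation}\label{eq: P}
P_\nu(x)e^{-\pi t}t\ll x^a(1+|t|)^{1/2-a}e^{\pi(|u|-u)}.
\end{equation}

\subsection{Kuznetsov Trace Formulae}

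Suppose that $h(t)$ is even, and that it is holomorphic and $O((1+|t|)^{-3})$ for $|\IM(t)|\leqslant1$. Then for $m,n\geqslant1$,
\begin{equation}\label{eq: Kuznetsov}
\begin{split}
&\sumd_f\omega_fh(t_f)\lambda_f(m)\lambda_f(n)+\frac{2(1-\delta)}\pi\int_0^\infty\omega(t)h(t)\tau_{it}(m)\tau_{it}(n)\,\nd t\\
&\quad=\frac{\mathbf 1_{m=n}}{2\pi^2}\int_{-\infty}^\infty h(t)\tanh(\pi t)t\,\nd t\\
&\qquad+\sum_\pm(\pm1)^\delta\sum_{c=1}^\infty\frac{S(m,\pm n;c)}c\cdot\frac i\pi\int_{-\infty}^\infty h(t)J^\pm_{2it}\bigg(\frac{4\pi\sqrt{mn}}c\bigg)\frac{t\,\nd t}{\cosh\pi t}.
\end{split}
\end{equation}
This is half the sum or difference of \cite[Theorems 2.2, 2.4]{Motohashi}, with the $K$-Bessel function written as $\pi(I_{-\nu}-I_\nu)/(2\sin\pi\nu)$; see also \cite[\S3]{CI}. About the Kloosterman sums we use only
\[
|S(m,\pm n;c)|\leqslant c,\qquad S(m,\pm n;1)=1.
\]
We also use Kuznetsov's bound $\sum_{t_f\leqslant U}\omega_f\ll U^2$ \cite{Kuznetsov}, merely to discard exponentially small terms.

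\section{Proof of Theorem \ref{thm: orth}: the Orthogonality Formulae}\label{sec: proof}

\subsection{Application of the Kuznetsov Formula}

All three averages have the form $\langle\lambda(m)\lambda(n)g(t)\rangle_\delta$, with
\[
g(t)=(m/n)^{it}\qquad\text{or}\qquad g(t)=n^{it}\gamma_\delta(s+2it),
\]
and with $m=1$ except in \eqref{eq: orth, 2}. The first $g$ is entire. The second is holomorphic for $|\IM(t)|\leqslant1$, since $\RE(s)=-2$. Both are $O((T+|t|)^C)$ on the strips used below, where $C$ denotes an absolute constant that may change from line to line.

We apply \eqref{eq: Kuznetsov} to
\[
h(t)=g(t)\psi(t)+g(-t)\psi(-t),\qquad\psi(t)=(1+e^{-2\pi t})\phi(t).
\]
The point of the extra factor is that $\psi(t)/\cosh\pi t=2e^{-\pi t}\phi(t)$ has no poles. It is harmless on the spectral side: for $t\geqslant0$,
\[
h(t)=\mathbf 1_{T/2\leqslant t\leqslant3T}\,g(t)\phi(t)+O(e^{-T-t}),
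\]
because $t+K\geqslant T+t$, and $|t-K|\geqslant(T+t)/4$ outside $[T/2,3T]$. Hence
\begin{equation}\label{eq: local}
\begin{split}
\big\langle\lambda(m)\lambda(n)g(t)\big\rangle_\delta={}&\frac{\mathbf 1_{m=n}}{\pi^2}\int_{-\infty}^\infty\phi(t)g(t)(1-e^{-2\pi t})t\,\nd t\\
&+\sum_\pm(\pm1)^\delta\sum_{c=1}^\infty\frac{S(m,\pm n;c)}c\big(H_1^\pm(c)-H_{-1}^\pm(c)\big)+O(e^{-T}),
\end{split}
\end{equation}
where, for $\eta=1$ or $-1$,
\[
H^\pm_\eta(c)=\frac{2i}\pi\int_{-\infty}^\infty\phi(t)g(t)J^\pm_\nu(x)e^{-\pi t}t\,\nd t,\qquad\nu=2i\eta t,\quad x=\frac{4\pi\sqrt{mn}}c.
\]
In \eqref{eq: orth, 2} the terms $H^-_\eta$ cancel in the sum over $\delta$, so $J^-$ occurs only when $m=1$.

We move the contour in $H^\pm_\eta(c)$ to the horizontal line $\RE(\nu)=a$, taking $a=20$ for the first $g$ and $a=2$ for the second. On this line $\int|\phi(t)||\nd t|\ll1$, and only the segment
\begin{equation}\label{eq: segment}
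|t-K|\leqslant\varPi^3
\end{equation}
matters. Indeed, we have $T/|1+\nu|\leqslant1+|t-K|$ and $|u|-u\leqslant2|t-K|$. So \eqref{eq: P}, together with \eqref{eq: series} if $m=1$ and \eqref{eq: Poisson} otherwise, bounds the integrand by
\[
O\big(c^{-a}T^C\exp\big(C|t-K|-|t-K|^2/\varPi^2\big)\big).
\]
The same bound holds on the intermediate lines, which justifies the shift. It shows that the complement of \eqref{eq: segment} contributes $O(c^{-2}T^{-100})$, and this is negligible after summation over $c$. The diagonal integral in \eqref{eq: local} may be shifted and truncated in the same way.

On the segment \eqref{eq: segment}, the bounds \eqref{eq: series}--\eqref{eq: P} become
\begin{gather}
\label{eq: core, 1}
P_\nu(x)e^{-\pi t}t\ll T^{1/2}(x/T)^a,\qquad J_\nu^+(x)\ll T^{1/2}|P_\nu(x)|,\\
\label{eq: core, 2}
J^\pm_\nu(x)=P_\nu(x)\big(1+O(n/T)\big)\qquad\text{if }m=1.
\end{gather}

\subsection{Proof of (\ref{eq: orth, 1}) and (\ref{eq: orth, 2})}

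Here $g(t)=(m/n)^{it}$ and $a=20$. If $m=n$, the diagonal integral equals $K+O(e^{-T})$. On the line $\RE(\nu)=20$ we have $|g(t)|\leqslant((m+n)/\sqrt{mn})^{20}$. By \eqref{eq: core, 1} and \eqref{eq: core, 2}, every $H_\eta^\pm(c)$ that occurs is therefore
\[
O\bigg(T\bigg(\frac{m+n}{cT}\bigg)^{20}+\frac1{c^2T^{100}}\bigg).
\]
Summing over $c$ proves both formulae.

\subsection{Proof of (\ref{eq: bias})}

Here $m=1$, $g(t)=n^{it}\gamma_\delta(s+2it)$, and $a=2$. On the segment \eqref{eq: segment} of the line $\RE(2it)=2$ we have $g(t)\ll nT^{1/2}$ by \eqref{eq: Stirling}. Thus the diagonal term, which is present only for $n=1$, is $O(T^{3/2})$. Likewise $H_1^\pm(c)\ll n^2/(c^2T)$ by \eqref{eq: core, 1} and \eqref{eq: core, 2}. Both are absorbed by the error term in \eqref{eq: bias}.

It remains to evaluate $H^\pm_{-1}(c)$, on the line $\RE(2it)=-2$. By \eqref{eq: gamma} we have the identity
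\begin{equation}\label{eq: key}
g(t)P_{-2it}(x)e^{-\pi t}=c^{2it}(2\pi)^{s-1}\cdot\frac{\Gamma(1-s-2it)}{\Gamma(1-2it)}\cdot2e^{-\pi t}\sin\frac{\pi(s+\delta+2it)}2,
\end{equation}
from which $n$ has disappeared. Let $t$ lie on the segment \eqref{eq: segment}. The last factor in \eqref{eq: key} equals
\[
i^{1-\delta}e^{-\pi is/2}\big(1-e^{\pi i(s+\delta)-2\pi t}\big)=i^{1-\delta}e^{-\pi is/2}\big(1+O(e^{-T})\big).
\]
For $z=-2iK+O(\varPi^3)$ we have $\Gamma'(z)/\Gamma(z)=\log2K-\pi i/2+O(\varPi^3/T)$. Integrating from $1-2it$ to $1-s-2it$ gives
\[
\frac{\Gamma(1-s-2it)}{\Gamma(1-2it)}=(2K)^{-s}e^{\pi is/2}\big(1+O(\varPi^4/T)\big).
\]
Combining these with \eqref{eq: core, 2} and $t=K+O(\varPi^3)$, we find that
\[
-\frac{2i}\pi g(t)J^\pm_{-2it}(x)e^{-\pi t}t=i^{-\delta}\frac K{\pi^2}\Big(\frac\pi K\Big)^sc^{2it}+O\bigg(\frac{nT^2\varPi^4}{c^2}\bigg).
\]
We integrate this against $\phi(t)$, and extend the integral of the main term back to the whole line at negligible cost. Since
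\[
\int_{\RE(2it)=-2}\phi(t)c^{2it}\,\nd t=\int_{-\infty}^\infty\phi(t)c^{2it}\,\nd t=c^{2iK}\exp(-\varPi^2\log^2c),
\]
the result is
\[
-H^\pm_{-1}(c)=\mathbf 1_{c=1}\,i^{-\delta}\frac K{\pi^2}\Big(\frac\pi K\Big)^s+O\bigg(\frac{nT^2\varPi^4}{c^2}\bigg).
\]
Insert this into \eqref{eq: local}. As $S(1,\pm n;1)=1$ and $i^{-\delta}\sum_\pm(\pm1)^\delta=2(1-\delta)$, we obtain \eqref{eq: bias}. This completes the proof of Theorem \ref{thm: orth}, and hence of Theorem \ref{thm: asymp}.

\begin{thebibliography}{ILS}

\bibitem[CI]{CI}
J.~B. Conrey and H.~Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. (2) \textbf{151} (2000), 1175--1216.

\bibitem[IJ]{IJ}
A.~Ivi\'c and M.~Jutila, \emph{On the moments of Hecke series at central points. II}, Funct. Approx. Comment. Math. \textbf{31} (2003), 93--108.

\bibitem[IK]{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, Providence, RI, 2004.

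\bibitem[ILS]{ILS}
H.~Iwaniec, W.~Luo, and P.~Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{91} (2000), 55--131.

\bibitem[Kuz]{Kuznetsov}
N.~V. Kuznetsov, \emph{The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums}, Mat. Sb. (N.S.) \textbf{111(153)} (1980), 334--383.

\bibitem[Luo]{Luo}
W.~Luo, \emph{The spectral mean value for linear forms in twisted coefficients of cusp forms}, Acta Arith. \textbf{70} (1995), 377--391.

\bibitem[Mot]{Motohashi}
Y.~Motohashi, \emph{Spectral Theory of the Riemann Zeta-Function}, Cambridge Tracts in Math. 127, Cambridge Univ. Press, 1997.

\bibitem[Qi1]{Qi-1}
Z.~Qi, \emph{On the effective non-vanishing of Hecke--Maass $L$-functions at special points}, arXiv:2507.14566.

\bibitem[Qi2]{Qi-2}
Z.~Qi, \emph{Secondary term for the mean value of Maass special $L$-values}, arXiv:2512.24028.

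\bibitem[Tit]{Titchmarsh}
E.~C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D.~R. Heath-Brown, Oxford Univ. Press, 1986.

\bibitem[Wat]{Watson}
G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
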